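\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}{}}
\newcommand{\G}{\mathcal G}
\newcommand{\Conf}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathscr L}
\newcommand{\En}{\mathcal E}
\newcommand{\cAH}{c^{\mathrm{AH}}}

\title{Normalization of the Abelian--Higgs capacity\\ from a cone comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-dual Abelian--Higgs energy of a section $u$ and a connection
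$d-iA$ has density
$|d_Au|^2+\eps^2|dA|^2+(1-|u|^2)^2/4\eps^2$.
Shibata used its min--max values to construct symplectic capacities
$\cAH_k$ of four-manifolds, and he showed that $\cAH_1$ is normalized.
The hard part of his proof is the lower bound for the ball. It rests on
a varifold estimate on the doubled ball, the Pigati--Stern theory of
critical points, and a Palais--Smale deformation.

We give a short proof of the whole theorem in which none of these
appears. We regard a sweepout as a single configuration over the product
of its parameter space with a ball, stretch the parameter space, and
nearly minimize the $L^1$ norm of the curvature, with a penalty term,
among pullbacks. Comparison with a cone then shows that a family of
small energy has trivial evaluation line. No differential equation is
solved in this argument, and its only deep input is the rectifiability
of the Jacobian of a circle-valued map. The upper bound is a shortened
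form of Shibata's construction.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the definitions and the theorem, which are those of
Shibata \cite{Shibata}. After that we describe the earlier work and the
plan of the new proof.

\subsection{The AH energy and the capacities}
Let $D$ be the interior of a compact connected oriented smooth
four-manifold $\overline D$, whose boundary may be empty, and let $g$ be
a metric on $\overline D$. For $u\in C^\infty(\overline D;\C)$ and
$A\in\Omega^1(\overline D;\R)$, put $d_A=d-iA$ and
\[
 e_\eps(u,A)=|d_Au|^2+\eps^2|dA|^2+\frac{(1-|u|^2)^2}{4\eps^2},
 \qquad
 \En_{\eps,g}(u,A)=\frac1{2\pi}\int_De_\eps(u,A)\,dV_g .
\]
The group $\G(D)=C^\infty(\overline D,S^1)$ acts by
$\gamma\cdot(u,A)=(\gamma u,A-i\gamma^{-1}d\gamma)$ and preserves
$e_\eps$. Let $\Conf^*(D)$ be the space of pairs with $u\not\equiv0$,
in the $C^\infty$ topology, and let $\B^*(D)=\Conf^*(D)/\G(D)$.
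A point $x\in D$ determines the \emph{evaluation line}
\[
 \LL_x=(\Conf^*(D)\times\C)/\G(D),\qquad
 \gamma\cdot(c,\zeta)=(\gamma\cdot c,\gamma(x)\zeta).
\]
Its Chern class $\mu_D\in H^2(\B^*(D);\Z)$ is the same for all $x$.

A \emph{$k$-sweepout} is a continuous map $F$ from a finite simplicial
complex $K$ to $\B^*(D)$ with $(F^*\mu_D)^k\ne0$ in $H^{2k}(K;\Z)$.
Taking the infimum over all of them, set
\[
 w_{\eps,k}(D,g)=\inf_{(K,F)}\max_K\En_{\eps,g}\circ F,\qquad
 W_k(D,g)=\liminf_{\eps\downarrow0}w_{\eps,k}(D,g).
\]
For a connected symplectic four-manifold $(M,\omega)$, set
\[
 \cAH_k(M,\omega)=\sup_{D,J}W_k(D,g_J),\qquad
 g_J=\omega(\cdot,J\cdot).
\]
Here $D$ ranges over connected domains with smooth compact closure in
$\operatorname{Int}M$, including $M$ itself if $M$ is closed, and $J$
ranges over $\omega$-compatible almost complex structures near
$\overline D$.

\subsection{The capacity axioms and the main theorem}
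Let $\omega_0$ and $g_0$ be the standard form and metric. Write
$B^{2n}(a)=\{z\in\C^n:\pi|z|^2<a\}$ and $Z^4(a)=B^2(a)\times\C$.
A \emph{symplectic capacity} is an invariant $c$ with values in
$[0,\infty]$ that satisfies three axioms.
\begin{enumerate}[label=\textup{(C\arabic*)},itemsep=1pt]
\item If $(M,\omega)$ embeds symplectically in $(M',\omega')$, then
$c(M,\omega)\le c(M',\omega')$.
\item $c(M,t\omega)=t\,c(M,\omega)$ for $t>0$.
\item $c(B^4(1),\omega_0)>0$ and $c(Z^4(1),\omega_0)<\infty$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~1.1]{Shibata}}]\label{thm:main}
Every $\cAH_k$, $k\ge1$, is a symplectic capacity of connected
symplectic four-manifolds, and $\cAH_k\le\cAH_{k+1}$. For all $a>0$,
\[
 \cAH_1(B^4(a),\omega_0)=\cAH_1(Z^4(a),\omega_0)=a
 \qquad\text{and}\qquad
 \lim_{\eps\downarrow0}w_{\eps,1}(B^4(a),g_0)=a .
\]
\end{theorem}

Our purpose is a simpler proof of this statement. No lemma of
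\cite{Shibata} is used. We do not revisit the Seiberg--Witten estimates
and the Weyl laws which that paper goes on to prove.

\subsection{Historical background and motivation}
The lower bound in Theorem~\ref{thm:main} is a relative of the waist
inequality. Almgren \cite{Almgren} found the sharp width of the round
sphere by min--max theory for varifolds, and Gromov \cite{Gromov2003}
gave a different approach by convex partitions. Akopyan and Karasev
\cite{AK} passed from the sphere to the ball by the Archimedes
projection. We borrow that projection, but we use no waist theorem.

Pigati and Stern \cite{PS} proved that critical points of the AH energy
concentrate on stationary integral varifolds of codimension two.
Parise, Pigati and Stern \cite{PPS} proved $\Gamma$-convergence to the
area, and on closed manifolds they compared certain min--max values with
Almgren--Pitts widths. Their work uses a gauge-invariant Jacobian which
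is bounded pointwise by $e_\eps$, a form of the inequality of
Bogomol'nyi \cite{Bog}. Lemma~\ref{lem:pointwise} below is a variant of
this bound, and the passage to a circle-valued limit in
Lemma~\ref{lem:gap} is modeled on their compactness argument.

Shibata's proof of the lower bound, the only one we know, occupies
Sections~4 and~5 of \cite{Shibata}. He doubles the ball and smooths the
metric. He bounds the mass of stationary integral varifolds on the
double from below, using Allard's compactness theorem \cite{Allard},
tangent cones, and a vector field of Brendle \cite{Brendle}. The
integrality theorem and the energy gap of \cite{PS} then exclude small
critical values. A Palais--Smale deformation trivializes the evaluation
line on a sublevel, and reflection carries this back to the ball.

We replace all of these steps by one comparison with a cone. The
comparison is the classical proof of the monotonicity formula, with the
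boundary term that appears in \cite{Gromov1983,EWW}. Playing an
area-minimizing filling against a linking condition goes back at least
to Bombieri and Simon \cite{BS}, and stretching an auxiliary factor is
reminiscent of Ilmanen's elliptic regularization \cite{Ilmanen}. What
seems to be new is to minimize over the product of a ball with the
stretched parameter space of the sweepout. This turns the min--max
problem into a minimization, for which an almost minimizer suffices.

\subsection{Outline of the proof}
Section~\ref{sec:elementary} contains elementary estimates. In
Section~\ref{sec:cylinder}, we prove the upper bound by Shibata's
method, which places Taubes's vortex along Gromov's spheres. Some
symplectic input of this kind is to be expected, since
Theorem~\ref{thm:main} implies the nonsqueezing theorem.

The picture behind the lower bound is as follows. The vortex sets of a
sweepout of the unit ball lift to $S^5$ under the Archimedes projection.
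Together they form a cycle $\Gamma\subset K\times S^5$, and every
filling of $\Gamma$ in $K\times\cB^6$ meets $K\times\{0\}$. Now stretch
$K$, so that $\Gamma$ is locally almost a product. If all vortex sets
have area less than $\pi$, the cone over $\Gamma$ from any point near
$K\times\{0\}$ has density less than one. The same then holds for a
least-area filling. An integral current cannot have density less than
one everywhere on a region that it meets, so we have a contradiction.

The proof follows this picture, but it never constructs $\Gamma$ or a
minimizer. Section~\ref{sec:mass} proves the density bound for
differential forms. Section~\ref{sec:ball} turns that bound into a
nowhere-zero section of the evaluation line, and
Section~\ref{sec:capacity} collects the results. Three results are
quoted: Theorems~\ref{thm:gromov} and~\ref{thm:taubes} for the upper
bound, and Theorem~\ref{thm:jacobian} for the lower bound.

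\section{The evaluation class and elementary estimates}
\label{sec:elementary}

Forms carry the Euclidean norm, so that
$|M^*\beta|\le\|M\|^\ell|\beta|$ for an $\ell$-form $\beta$ and a linear
map $M$ of operator norm $\|M\|$. On $\C$ we use the real inner product
$\langle\cdot,\cdot\rangle$. We write $\BB^n$ for the open unit ball of
$\R^n$; thus $\BB^4=B^4(\pi)$.

\subsection{Scaling and products}
A diffeomorphism $\varphi:\overline D\to\overline{D'}$ identifies the
configuration spaces and their evaluation lines. In dimension four we
have $\En_{\eps,tg}=t\,\En_{\eps/\sqrt t,g}$. Also, every
$(k+1)$-sweepout is a $k$-sweepout. Hence
\begin{equation}\label{eq:formal}
\begin{gathered}
 w_{\eps,k}(D,\varphi^*g)=w_{\eps,k}(D',g),\qquad
 w_{\eps,k}(D,tg)=t\,w_{\eps/\sqrt t,k}(D,g),\\
 w_{\eps,k}(D,g)\le w_{\eps,k+1}(D,g).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:product}
Let $F:S^2\to\B^*(D)$ be a $1$-sweepout which lifts continuously to
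$\Conf^*(D)$ near each point. Suppose that its members have energy at
most $\Lambda$, and that their sections satisfy $|u|\le1$ and have
nowhere dense zero sets. Then $w_{\eps,k}(D,g)\le k^2\Lambda$ for all
$k\ge1$.
\end{lemma}
\begin{proof}[\bf Proof of Lemma~\ref{lem:product}]
Send $(z_1,\dots,z_k)\in(S^2)^k$ to the class of
$(u,A)=(\prod u_i,\sum A_i)$, where $F(z_i)=[u_i,A_i]$. This is a
continuous map to $\B^*(D)$. It pulls $\LL_x$ back to the tensor product
of the $k$ bundles $\mathrm{pr}_i^*F^*\LL_x$. If $h_i$ are their Chern
classes, then $(\sum h_i)^k=k!\,h_1\cdots h_k\ne0$, so the map is a
$k$-sweepout. Since $|u_i|\le1$,
\[
 |d_Au|\le\sum|d_{A_i}u_i|,\qquad |dA|\le\sum|dA_i|,\qquad
 0\le1-|u|^2\le\sum(1-|u_i|^2).
\]
The Cauchy--Schwarz inequality gives
$e_\eps(u,A)\le k\sum e_\eps(u_i,A_i)$.
\end{proof}

\subsection{A pointwise inequality}
The next lemma is our only use of the energy in the lower bound. It
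produces a connection whose curvature is at most the energy density,
together with a section that is almost parallel and almost of unit
length.

\begin{lemma}\label{lem:pointwise}
Given $(u,A)$, put
\begin{equation}\label{eq:substitution}
 v=\frac{2u}{1+|u|^2},\qquad A'=A+\langle iu,d_Au\rangle .
\end{equation}
Then $|v|\le1$, and for $0<\eps\le1$ we have
\[
 |dA'|+\eps^{-1/2}\bigl(|d_{A'}v|+1-|v|^2\bigr)
 \le(1+6\sqrt\eps)\,e_\eps(u,A).
\]
\end{lemma}
\begin{proof}[\bf Proof of Lemma~\ref{lem:pointwise}]
Where $u\ne0$, write $u=\varrho e^{i\vartheta}$ and
$\alpha=d\vartheta-A$. Then
$|d_Au|^2=|d\varrho|^2+\varrho^2|\alpha|^2$ and $A'=A+\varrho^2\alpha$,
and differentiation gives
\[
 dA'=(1-\varrho^2)\,dA+2\varrho\,d\varrho\wedge\alpha,\qquad
 d_{A'}v=2(1-\varrho^2)e^{i\vartheta}
 \Bigl(\frac{d\varrho}{(1+\varrho^2)^2}
       +\frac{i\varrho\,\alpha}{1+\varrho^2}\Bigr).
\]
Moreover, $1-|v|^2=(1-\varrho^2)^2/(1+\varrho^2)^2$. By Young's
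inequality,
\[
 |dA'|\le e_\eps,\qquad
 |d_{A'}v|\le2|1-\varrho^2|\,|d_Au|\le2\eps\,e_\eps,\qquad
 1-|v|^2\le4\eps^2e_\eps .
\]
These three bounds extend by continuity to the closure of $\{u\ne0\}$.
They also hold off this closure, where $v=0$ and $A'=A$. Adding them
proves the lemma.
\end{proof}

\section{An upper bound for the cylinder}\label{sec:cylinder}

The family in this section is that of \cite[Section~3]{Shibata}. We
shorten the computations of its Chern class and its energy.

\subsection{Gromov's spheres and Taubes's vortex}
\begin{theorem}[{\cite[0.2.A and Section~2.4]{Gromov1985}}]
\label{thm:gromov}
Give $S^2\times S^2$ the product symplectic form for which the factors
have areas $a$ and $Na$, with $N$ a positive integer. For every
compatible $J$, the $J$-holomorphic spheres in the class
$[S^2\times\mathrm{pt}]$ are embedded, and they are exactly the fibers
of a smooth fibration $S^2\times S^2\to S^2$. Each has $g_J$-area $a$.
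\end{theorem}

\begin{theorem}[{\cite{Taubes}, \cite[Chapter~III]{JT}}]
\label{thm:taubes}
There is a smooth pair $(v_*,\alpha_*)$ on $\C$ with $|v_*|\le1$,
$v_*^{-1}(0)=\{0\}$ and $\int_\C e_1(v_*,\alpha_*)=2\pi$. Outside the
unit disk $v_*=|v_*|e^{i\vartheta}$, where $\vartheta$ is the polar
angle, and $1-|v_*|$, $d|v_*|$, $\alpha_*-d\vartheta$ and $d\alpha_*$
decay exponentially.
\end{theorem}

Fix $\delta>0$. We cut off $1-|v_*|$ and $\alpha_*-d\vartheta$ on a
distant annulus of width one, and keep the same notation. The new pair
still has $|v_*|\le1$ and $v_*^{-1}(0)=\{0\}$. It equals
$(e^{i\vartheta},d\vartheta)$ outside a disk of some radius $r_0$, and
its density $e_*=e_1(v_*,\alpha_*)$ has integral at most
$2\pi(1+\delta)$.

\subsection{Proof of the upper bound}
\begin{lemma}\label{lem:cylinder}
Let $D\Subset Z^4(a)$ be a connected smooth domain, and let $J$ be
compatible with $\omega_0$ near $\overline D$. Then
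$\limsup_{\eps\downarrow0}w_{\eps,k}(D,g_J)\le k^2a$ for every $k\ge1$.
\end{lemma}
\begin{proof}[\bf Proof of Lemma~\ref{lem:cylinder}]
Choose $N$ with $\overline D\subset B^2(a)\times B^2(Na)$. Identify this
product symplectically with $(S^2\setminus\{\infty\})^2$ in the manifold
of Theorem~\ref{thm:gromov}. Extend $J|_{\overline D}$ to a compatible
structure which is a product near $S^2\times\{\infty\}$. That sphere is
then a fiber. On its complement $V\supset\overline D$, the fibration is
a proper submersion $f:V\to\C$ with fibers $\Sigma_\zeta$ of area $a$.

Let $T=(df\circ df^*)^{-1/2}$, a field of positive symmetric
$2\times2$ matrices on $V$. Then $T\,df$ has operator norm one, and the
coarea Jacobian of $f$ is $1/\det T$. For $z\in\C$ and $\eps\le1$,
define on $\overline D$
\[
 Y_z=\eps^{-1}T\,(f-z),\qquad
 c_z=(u_z,A_z)=Y_z^*(v_*,\alpha_*).
\]
We have $|u_z|\le1$, and $u_z$ vanishes only on $\Sigma_z$.

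There is $r_1$, independent of $\eps$, such that $|Y_z|\ge r_0$ on
$\overline D$ when $|z|\ge r_1$. For these $z$ we have
$c_z=(Y_z/|Y_z|)\cdot(1,0)$. So $z\mapsto[c_z]$ extends to a map
$F:S^2\to\B^*(D)$ which is constant near $\infty$. For $x\in D$, the
section $z\mapsto[c_z,u_z(x)]$ of $F^*\LL_x$ is constant and nonzero
near $\infty$. Its only zero is $z=f(x)$, and the index there is
$\pm1$. Thus $F^*\mu_D\ne0$.

The density of $c_z$ vanishes where $|Y_z|>r_0$. Elsewhere
$|f-z|\le C\eps$, so $\|dY_z\|\le(1+C\eps)/\eps$. Therefore
$e_\eps(c_z)\le(1+C\eps)^4\eps^{-2}e_*(Y_z)$. The coarea formula, with
the substitution $f=z+\eps\xi$, gives
\[
 \int_De_\eps(c_z)\le(1+C\eps)^4\int_{|\xi|\le C}G(z+\eps\xi,\xi)\,d\xi,
 \qquad
 G(\zeta,\xi)=\int_{\Sigma_\zeta}e_*(T\xi)\det T\,d\mathcal H^2 .
\]
The function $G$ is continuous, and
$\int_\C G(z,\xi)\,d\xi=a\int_\C e_*$ by Fubini's theorem. Hence the
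energy of $c_z$ is at most $(1+\delta)a+o(1)$ as $\eps\downarrow0$,
uniformly for $|z|\le r_1$. It is zero for all other $z$. Apply
Lemma~\ref{lem:product}, and then let $\delta\downarrow0$.
\end{proof}

\section{A mass estimate on a stretched product}\label{sec:mass}

This section is about differential forms only. We work in
$\R^{11}=\R^5\times\R^6$, where the first factor will hold the
parameters. We write $\BB_r(p)$ for open balls in $\R^{11}$ and $\kappa$
for the volume of $\BB^9$. The constant $2\pi^2$ below is the volume of
$S^3$.

\subsection{The estimate}
Let $U\subset\R^5$ be open and let $K\subset U$ be compact. For
$\ell=0,1,2$, let $\beta_\ell$ be a smooth $\ell$-form on
$U\times\cB^6$ with values in a Euclidean vector bundle. We abbreviate
$\sum_\ell|\Psi^*\beta_\ell|$ to $|\Psi^*\beta|$. For $z\in U$, define
$\iota_z:S^5\to U\times\cB^6$ by $\iota_z(x)=(z,x)$.

\begin{lemma}\label{lem:mass}
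Suppose that
\begin{equation}\label{eq:slices}
 \int_{S^5}|\iota_z^*\beta|\le2\pi^2\lambda\qquad\text{for all }z\in U.
\end{equation}
Let $0<\rho<1/2$, $\lambda'>(1-\rho)^{-7}\lambda$ and $\sigma>0$. Then
there are $R>0$ and a smooth map $\Psi$, from a neighborhood of
$\bigcup_{z\in K}\cB_\rho(Rz,0)$ to $U\times\cB^6$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item The maps $z\mapsto\Psi(Rz,0)$ and $z\mapsto(z,0)$ from $K$ to
$U\times\cB^6$ are homotopic.
\item If $z\in K$ and $\BB_r(p)\subset\BB_\rho(Rz,0)$, then
$\int_{\BB_r(p)}|\Psi^*\beta|\le\lambda'\kappa r^9+\sigma$.
\end{enumerate}
\end{lemma}

\subsection{Proof of the estimate}
\begin{proof}[\bf Proof of Lemma~\ref{lem:mass}]
\emph{Step 1: an almost minimizer.}
The statement is unaffected by a dilation of $U$. We may therefore
assume that $U$ contains a finite union $K'$ of closed cubes which
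contains the $2$-neighborhood of $K$. Below, $C$ depends only on the
forms and on $K'$. For $R\ge1$, put
\[
 \Omega=RK'\times\cB^6,\qquad \delta_R(z,x)=(z/R,x).
\]
Call a Lipschitz map $\Psi:\Omega\to U\times\cB^6$ \emph{admissible} if
it equals $\delta_R$ on $RK'\times S^5$, and let
$I(\Psi)=\int_\Omega|\Psi^*\beta|$. Since $I(\delta_R)\le CR^5$, there
is an admissible $\Psi$ with
\begin{equation}\label{eq:almost}
 I(\Psi)\le\inf I+\sigma/2,\qquad I(\Psi)\le CR^5 .
\end{equation}

Fix $p=(z_0,x_0)$ with $\operatorname{dist}(z_0,RK)\le\rho$ and
$|x_0|\le\rho$. For $0<r\le R$, put
\[
 Q_r=\cB_r(p)\cap(\R^5\times\cB^6),\qquad
 S_r=\cB_r(p)\cap(\R^5\times S^5),\qquad
 m(r)=\int_{Q_r}|\Psi^*\beta| .
\]
The set $Q_r\subset\Omega$ is a convex body with $p$ in its interior.
Its boundary consists of $S_r$ and a part of the sphere
$\partial\BB_r(p)$. The function $m$ is absolutely continuous. For
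almost every $r$, the map $\Psi$ is differentiable at almost every point
of the spherical part, and $m'(r)$ is the integral of $|\Psi^*\beta|$
over that part. In the next step we take such an $r$.

\emph{Step 2: comparison with a cone.}
For $0<\tau<1$, define a Lipschitz map $h:Q_r\to Q_r$ by
\[
 h\bigl(p+s(y-p)\bigr)=p+\min\{s/\tau,1\}\,(y-p),
 \qquad y\in\partial Q_r,\quad 0\le s\le1 .
\]
It fixes $\partial Q_r$. So the map equal to $\Psi\circ h$ on $Q_r$ and
to $\Psi$ elsewhere is admissible, and \eqref{eq:almost} gives
\[
 m(r)\le\frac\sigma2+\int_{Q_r}|(\Psi\circ h)^*\beta| .
\]
On $\{s\le\tau\}$ the map $h$ is a dilation, and this region contributes
at most $\tau^9m(r)$. On $\{s>\tau\}$ we have $dh=s^{-1}\Pi_y$, where
$\Pi_y$ is the projection onto $T_y\partial Q_r$ along $y-p$. The volume
element is $s^{10}\langle y-p,n\rangle\,ds\,d\mathcal H^{10}(y)$, with
$n$ the outer unit normal. Since the forms have degree $\ell\le2$, the
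integral in $s$ yields a factor $\int_\tau^1s^{10-\ell}ds\le1/9$.

On the spherical part, $\Pi_y$ is orthogonal and
$\langle y-p,n\rangle=r$. On $S_r$ we have $\Psi=\delta_R$. Letting
$\tau\downarrow0$, we obtain
\[
 m(r)\le\frac\sigma2+\frac r9\,m'(r)+\frac19\int_{S_r}b,
 \qquad b(y)=\langle y-p,n\rangle\,|\Pi_y^*\delta_R^*\beta| .
\]
The function $b$ does not depend on $r$ or $\Psi$. The inequality says
that $-(r^{-9}m)'\le r^{-10}\bigl(9\sigma/2+\int_{S_r}b\bigr)$. We
integrate it from $r$ to $R$ and use $m(R)\le CR^5$. The result is
\begin{equation}\label{eq:monotone}
 \frac{m(r)}{r^9}\le\frac C{R^4}+\frac\sigma{2r^9}
 +\frac19\int_{S_R}\frac{b(y)}{|y-p|^9}\,d\mathcal H^{10}(y)
 \qquad(0<r\le R).
\end{equation}

\emph{Step 3: the boundary term.}
Let $y=(z,x)\in S_R$. Then $n=(0,x)$, and the number
$t=\langle y-p,n\rangle=1-\langle x,x_0\rangle$ lies between $1-\rho$
and $(1-\rho)^{-1}$. Write $\perp$ for the orthogonal projection of
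$\R^6$ onto $T_xS^5$. For $\xi=(\xi_1,\xi_2)\in\R^5\times\R^6$, we have
$\Pi_y\xi=\xi-t^{-1}\langle\xi_2,x\rangle(y-p)$, and so
\[
 d\delta_R(\Pi_y\xi)=
 \Bigl(\frac{\xi_1-t^{-1}\langle\xi_2,x\rangle(z-z_0)}R,\quad
       \xi_2^\perp+t^{-1}\langle\xi_2,x\rangle\,x_0^\perp\Bigr).
\]
The second component is tangent to $S^5$ and has norm at most
$(1-\rho)^{-1}|\xi|$. The first has norm at most
$CR^{-1}(1+|z-z_0|)|\xi|$, and $|z-z_0|\le R$. Hence
\[
 b(y)\le(1-\rho)^{-3}\,|\iota_{z/R}^*\beta|(x)+\frac CR\,(1+|z-z_0|).
\]
We also have $|y-p|^2\ge|z-z_0|^2+(1-\rho)^2$, and for $c>0$
\[
 2\pi^2\int_{\R^5}\frac{dz}{(|z|^2+c^2)^{9/2}}
 =\frac{2\pi^{9/2}}{\Gamma(9/2)\,c^4}=\frac{9\kappa}{c^4}.
\]
The integral remains finite with an extra factor $1+|z|$. Integrating
first in $x$ and using \eqref{eq:slices}, we find that the last term of
\eqref{eq:monotone} is at most $(1-\rho)^{-7}\lambda\kappa+C/R$.
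Thus, once $R$ is large, every such $p$ satisfies
\[
 m(r)\le\lambda'\kappa r^9+\sigma/2\qquad(0<r\le R).
\]
This is (ii) for the Lipschitz map $\Psi$, with $\sigma/2$ to spare.

\emph{Step 4: the homotopy and smoothing.}
Choose $x_1\in S^5$. The maps $z\mapsto\Psi(Rz,sx_1)$, $0\le s\le1$,
join $z\mapsto\Psi(Rz,0)$ to $z\mapsto(z,x_1)$. This proves (i).
Finally, mollify $\Psi$ near the compact set
$\bigcup_{z\in K}\cB_\rho(Rz,0)\subset\operatorname{Int}\Omega$.
The mollified maps converge uniformly. Since $U$ is open and $\cB^6$ is
convex, they eventually take values in $U\times\cB^6$ and satisfy (i).
Their derivatives converge boundedly almost everywhere, so the functions
$|\Psi^*\beta|$ converge in $L^1$. A fine enough mollification therefore
satisfies (ii).
\end{proof}

\section{The first min--max value on the ball}\label{sec:ball}

We first show that a density bound below $2\pi$ gives a nonzero vector
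in the fiber over the center of a ball. We then apply this to the pair
supplied by Lemmas~\ref{lem:pointwise} and~\ref{lem:mass}.

\subsection{Jacobians of circle-valued maps}
\begin{theorem}[\cite{JS,ABO}]\label{thm:jacobian}
Let $B\subset\R^n$ be an open ball, let $w\in W^{1,1}(B;S^1)$, and put
$A=\langle iw,dw\rangle$. If the distribution $dA$ is a finite measure,
then $dA/2\pi$ is an integer multiplicity rectifiable $(n-2)$-current.
\end{theorem}

The reason is that $\pm dA/2\pi$ is the boundary of almost every level
set of $w$, so the boundary rectifiability theorem of Federer and
Fleming \cite{FF} applies. The density of a rectifiable current equals
its multiplicity almost everywhere \cite[Chapter~3]{Simon}. For $n=11$,
we conclude that if $dA\ne0$, then
\begin{equation}\label{eq:density}
 \lim_{r\downarrow0}r^{-9}\,|dA|(\BB_r(p))\ge2\pi\kappa
 \qquad\text{for some }p\in B .
\end{equation}

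\subsection{A gauge-covariant average}
Let $B=\BB_\rho(0)\subset\R^{11}$, and fix $\chi\in C_c^\infty(B)$ with
integral one. As in \cite{IL}, we average the operators of the
Poincar\'e lemma over their base point. For a $1$-form $A$ and a
$2$-form $G$, put
\begin{align*}
 \phi_A(y)&=\int_B\chi(q)\int_0^1A_{q+t(y-q)}(y-q)\,dt\,dq,\\
 (PG)_y&=\int_B\chi(q)\int_0^1t\,G_{q+t(y-q)}(y-q,\cdot)\,dt\,dq .
\end{align*}
For smooth $A$ and $\psi$ on $\overline B$,
\begin{equation}\label{eq:poincare}
 A=d\phi_A+P(dA),\qquad \phi_{d\psi}=\psi-\int_B\chi\psi .
\end{equation}
Both $A\mapsto\phi_A$ and $P$ are compact operators on $L^1(B)$. Indeed,
the part $t>1-\tau$ of either integral has norm $O(\tau)$, as one sees
by integrating first in $y$. The part $t\le1-\tau$ has a smooth kernel,
as one sees by changing the variable $q$ to $q+t(y-q)$.

For a smooth pair $(v,A)$ on $\overline B$, define
\[
 s(v,A)=e^{i\phi_A(0)}\int_Be^{-i\phi_A}v\in\C .
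\]
Every gauge transformation on $\overline B$ has the form
$\gamma=e^{i\psi}$, so \eqref{eq:poincare} gives
\begin{equation}\label{eq:covariant}
 s(\gamma\cdot(v,A))=\gamma(0)\,s(v,A).
\end{equation}

\begin{lemma}\label{lem:gap}
Given $\rho>0$ and $0<\lambda'<2\pi$, there is $\eta>0$ such that
$s(v,A)\ne0$ for every smooth pair on $\overline B$ with $|v|\le1$ and
\[
 \int_B\bigl(|d_Av|+1-|v|^2\bigr)\le\eta,\qquad
 \int_{\BB_r(p)}|dA|\le\lambda'\kappa r^9+\eta
 \quad\text{for all }\BB_r(p)\subset B .
\]
\end{lemma}
\begin{proof}[\bf Proof of Lemma~\ref{lem:gap}]
If not, there are pairs $(v_j,A_j)$ with $s(v_j,A_j)=0$ which satisfy
the hypotheses with $\eta_j\to0$. After the gauge transformation
$e^{-i\phi_{A_j}}$, the function $\phi_{A_j}$ is constant. Then
$A_j=P(dA_j)$ and $\int_Bv_j=0$.

The forms $dA_j$ are bounded in $L^1$, so a subsequence of $A_j$
converges in $L^1$ to some $A$, and $\phi_A$ is constant. Since
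$|dv_j|\le|d_{A_j}v_j|+|A_j|$, Rellich's theorem lets us assume that
$v_j\to w$ in $L^1$ and almost everywhere. In the limit,
\[
 |w|=1,\qquad dw=iAw,\qquad \int_Bw=0 .
\]
Thus $w\in W^{1,1}(B;S^1)$ and $A=\langle iw,dw\rangle$. By lower
semicontinuity, $dA$ is a measure with
$|dA|(\BB_r(p))\le\lambda'\kappa r^9$ for every ball in $B$. As
$\lambda'<2\pi$, this rules out \eqref{eq:density}. Hence $dA=0$.

By dilating and mollifying, we can write $A$ as an $L^1$ limit of closed
forms that are smooth on $\overline B$. So \eqref{eq:poincare} gives
$A=d\phi_A=0$. Then $w$ is a constant of modulus one, which contradicts
$\int_Bw=0$.
\end{proof}

\subsection{The lower bound}
\begin{lemma}\label{lem:lower}
Let $0<\theta<1$. Then $w_{\eps,1}(\BB^4,g_0)\ge\theta\pi$ for all
sufficiently small $\eps$.
\end{lemma}
\begin{proof}[\bf Proof of Lemma~\ref{lem:lower}]
Choose $0<\rho<1/2$ and $\lambda'$ with
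$2\pi\theta(1-\rho)^{-7}<\lambda'<2\pi$, and take $\eta$ from
Lemma~\ref{lem:gap}. Put $\lambda=2\pi\theta(1+6\sqrt\eps)$, and let
$\eps\le1$ be so small that
\begin{equation}\label{eq:choice}
 (1-\rho)^{-7}\lambda<\lambda',\qquad
 \sqrt\eps\,(\lambda'\kappa\rho^9+\eta)\le\eta .
\end{equation}
These conditions depend only on $\theta$. Let $K$ be a finite complex,
and let $F:K\to\B^*(\BB^4)$ be a continuous map with
$\max\En_{\eps,g_0}\circ F<\theta\pi$. We must show that
$c_1(F^*\LL_0)=0$.

\emph{Step 1: the family as a single pair.}
Restriction to the $2$-skeleton is injective on $H^2(K;\Z)$, so we may
assume that $\dim K\le2$. Then $K$ embeds in $\R^5$ as a polyhedron, and
it is a retract of an open set $U\subset\R^5$. Extend $F$ to $U$ by the
retraction, and put $L=F^*\LL_0$.

For a pair $(u,A)$ on $\cB^4$, let $\psi_A(x)=\int_0^1A_{tx}(x)\,dt$.
A gauge transformation $\gamma$ leaves $A-d\psi_A$ unchanged and
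multiplies $e^{-i\psi_A}u$ by $\gamma(0)$. So if $F(z)=[u,A]$, the
formulas
\[
 A_z=A-d\psi_A,\qquad
 u_z(x)=\bigl[(u,A),e^{-i\psi_A(x)}u(x)\bigr]\in L_z
\]
do not depend on the representative. They define a family, continuous in
$z$ for the $C^\infty(\cB^4)$ topology, whose members have energy less
than $\theta\pi$. Give $L$ a smooth structure. By a partition of unity
on $U$, approximate the family in $C^1(\cB^4)$ by one which is smooth in
$(z,x)$ and obeys the same strict bound. Pick a unitary connection
$\nabla^L$ on $L$. We now have a smooth section $u$ and a connection
$\nabla=\nabla^L-iA_z$ on the pullback of $L$ to $U\times\cB^4$, and
their restriction to each $\{z\}\times\cB^4$ has energy less than
$\theta\pi$.

\emph{Step 2: passage to the sphere.}
Put $v=2u/(1+|u|^2)$ and $\nabla'=\nabla-i\langle iu,\nabla u\rangle$.
On each slice this is the substitution \eqref{eq:substitution}. Pull
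$(v,\nabla')$ back to $U\times\cB^6$ by the projection
$\R^4\times\C\to\R^4$, and set
\[
 \beta_2=iF_{\nabla'},\qquad
 \beta_1=\eps^{-1/2}\,\nabla'v,\qquad
 \beta_0=\eps^{-1/2}(1-|v|^2),
\]
where $F_{\nabla'}$ is the curvature. The projection $S^5\to\cB^4$ is
$1$-Lipschitz. In the coordinates $(x,\sqrt{1-|x|^2}\,e^{it})$, the
volume element of $S^5$ is $dx\,dt$. Hence Lemma~\ref{lem:pointwise}
gives
\[
 \int_{S^5}|\iota_z^*\beta|
 \le2\pi(1+6\sqrt\eps)\int_{\BB^4}e_\eps(u_z,A_z)
 \le2\pi(1+6\sqrt\eps)\cdot2\pi\cdot\theta\pi=2\pi^2\lambda .
\]

\emph{Step 3: a nowhere-zero section.}
Take $R$ and $\Psi$ from Lemma~\ref{lem:mass}, with $\sigma=\eta$. For
$z\in K$, consider the pair $\Psi^*(v,\nabla')$ on the ball
$\cB_\rho(Rz,0)$, in any unitary trivialization of $\Psi^*L$. By
property (ii) and \eqref{eq:choice}, this pair satisfies the hypotheses
of Lemma~\ref{lem:gap} after a translation. So its average $s$ is
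nonzero. By \eqref{eq:covariant}, the average is a well-defined vector
in the fiber of $\Psi^*L$ over $(Rz,0)$. It depends continuously on $z$,
because one trivialization serves for all nearby balls.

The pullback of $L$ under $z\mapsto\Psi(Rz,0)$ is therefore trivial on
$K$. By property (i), it is isomorphic to $L|_K$. Hence
$c_1(F^*\LL_0)=0$.
\end{proof}

\section{Proof of the capacity theorem}\label{sec:capacity}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
A symplectic embedding carries each pair $(D,J)$ in the definition of
$\cAH_k$ to another such pair, and it is an isometry between them. The
forms $\omega$ and $t\omega$ have the same compatible structures, and
the associated metrics differ by the factor $t$. So (C1), (C2) and
$\cAH_k\le\cAH_{k+1}$ all follow from \eqref{eq:formal}.

Lemma~\ref{lem:lower} and \eqref{eq:formal} give
$\liminf_{\eps\downarrow0}w_{\eps,1}(B^4(a),g_0)\ge a$. For every $a'>a$
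we have $B^4(a)\Subset Z^4(a')$, so the upper limit is at most $a'$ by
Lemma~\ref{lem:cylinder}. Thus
\[
 \lim_{\eps\downarrow0}w_{\eps,1}(B^4(a),g_0)=a .
\]
Using the domains $B^4(a'')\Subset B^4(a)$ with $a''\uparrow a$, we get
$\cAH_1(B^4(a),\omega_0)\ge a$. Together with the two monotonicity
properties and Lemma~\ref{lem:cylinder}, this yields
\[
 a\le\cAH_k(B^4(a),\omega_0)\le\cAH_k(Z^4(a),\omega_0)\le k^2a
 \qquad(k\ge1).
\]
This proves (C3), and the case $k=1$ is the normalization.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AK} A.~Akopyan and R.~Karasev,
\emph{A tight estimate for the waist of the ball},
Bull. Lond. Math. Soc. \textbf{49} (2017), 690--693.

\bibitem{ABO} G.~Alberti, S.~Baldo and G.~Orlandi,
\emph{Functions with prescribed singularities},
J. Eur. Math. Soc. \textbf{5} (2003), 275--311.

\bibitem{Allard} W.~K.~Allard,
\emph{On the first variation of a varifold},
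Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{Almgren} F.~J.~Almgren,
\emph{The theory of varifolds}, mimeographed notes, Princeton, 1965.

\bibitem{Bog} E.~B.~Bogomol'nyi,
\emph{The stability of classical solutions},
Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

\bibitem{BS} E.~Bombieri and L.~Simon,
\emph{On the Gehring link problem}, in: Seminar on Minimal Submanifolds,
Ann. of Math. Stud. \textbf{103}, Princeton, 1983, 271--274.

\bibitem{Brendle} S.~Brendle,
\emph{A sharp bound for the area of minimal surfaces in the unit ball},
Geom. Funct. Anal. \textbf{22} (2012), 621--626.

\bibitem{EWW} T.~Ekholm, B.~White and D.~Wienholtz,
\emph{Embeddedness of minimal surfaces with total boundary curvature at
most $4\pi$}, Ann. of Math. \textbf{155} (2002), 209--234.

\bibitem{FF} H.~Federer and W.~H.~Fleming,
\emph{Normal and integral currents},
Ann. of Math. \textbf{72} (1960), 458--520.

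\bibitem{Gromov1983} M.~Gromov, \emph{Filling Riemannian manifolds},
J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{Gromov1985} M.~Gromov,
\emph{Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Gromov2003} M.~Gromov,
\emph{Isoperimetry of waists and concentration of maps},
Geom. Funct. Anal. \textbf{13} (2003), 178--215.

\bibitem{Ilmanen} T.~Ilmanen,
\emph{Elliptic regularization and partial regularity for motion by mean
curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem{IL} T.~Iwaniec and A.~Lutoborski,
\emph{Integral estimates for null Lagrangians},
Arch. Rational Mech. Anal. \textbf{125} (1993), 25--79.

\bibitem{JT} A.~Jaffe and C.~H.~Taubes,
\emph{Vortices and Monopoles}, Birkh\"auser, 1980.

\bibitem{JS} R.~L.~Jerrard and H.~M.~Soner,
\emph{Functions of bounded higher variation},
Indiana Univ. Math. J. \textbf{51} (2002), 645--677.

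\bibitem{PPS} D.~Parise, A.~Pigati and D.~Stern,
\emph{Convergence of the self-dual $U(1)$-Yang--Mills--Higgs energies to
the $(n-2)$-area functional},
Comm. Pure Appl. Math. \textbf{77} (2024), 670--730.

\bibitem{PS} A.~Pigati and D.~Stern,
\emph{Minimal submanifolds from the abelian Higgs model},
Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem{Shibata} T.~Shibata,
\emph{Symplectic capacities and Weyl laws from Abelian--Higgs min--max
theory}, arXiv:2610.34062 (2026).

\bibitem{Simon} L.~Simon, \emph{Lectures on Geometric Measure Theory},
Australian National University, 1983.

\bibitem{Taubes} C.~H.~Taubes,
\emph{Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau
equations}, Comm. Math. Phys. \textbf{72} (1980), 277--292.
\end{thebibliography}

\end{document}
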